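\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OO}{\mathcal{O}}

\title{Permutation Pattern Matching in Time\\ Subexponential in the Length Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the counting version of Permutation Pattern Matching we are given a text permutation of length $n$ and a pattern of length $k$, and we count the subsequences of the text that are ordered like the pattern.
Gawrychowski and Rzepecki [SOSA 2022] solved the problem in time $\OO(1.415^n)$, and Kozma [2026] used the recent subexponential algorithms for \#3SAT to obtain $2^{\OO(n\log\log n/\log^{1/4}n)}$.
We show that the exponent can be made sublinear already in the length difference $d=n-k$, however long the text is.
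Using the tensor contraction theorem of OpenAI [2026], we give a deterministic algorithm with running time $2^{\OO(d\log\log d/\sqrt{\log d})}\,n^{\OO(1)}$.
Up to the factor $\log\log d$, this exponent cannot be lowered without improving on the best known algorithm for \#3SAT.
\end{abstract}

\section{Introduction}

A permutation $\sigma$ contains a permutation $\pi$ if some entries of $\sigma$ can be deleted so that the remaining ones are ordered like $\pi$.
This relation has been studied at least since Knuth's work on stack sorting~\cite{Knuth}.
Permutation Pattern Matching (PPM) is the problem of testing it for a text $\sigma$ of length $n$ and a pattern $\pi$ of length $k$, and the counting version asks in how many ways the deletion can be done.
For example, $\sigma=(2,5,1,3,6,4)$ contains $\pi=(2,4,1,3)$ exactly twice, as $(2,5,1,3)$ and as $(2,5,1,4)$.
Every occurrence deletes $d=n-k$ entries.

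\paragraph{Related work.}
PPM is NP-complete, as proved by Bose, Buss and Lubiw~\cite{BBL}.
For short patterns, Guillemot and Marx~\cite{GM} solved the detection version in time $2^{\OO(k^2\log k)}n$, and Fox~\cite{Fox} removed the logarithm.
Berendsohn, Kozma and Marx~\cite{BKM} counted occurrences in time $n^{k/4+o(k)}$, and Gaspers~\cite{Gaspers} lowered the constant $1/4$ to $253/1215$.

In terms of $n$ alone, the trivial base $2$ was reduced to $1.79$ by Bruner and Lackner~\cite{BL}, to $1.6181$ in~\cite{BKM}, and to $1.415$ by Gawrychowski and Rzepecki~\cite{GR}.
In October 2026, preprints of OpenAI~\cite{OpenAI} and Anthropic~\cite{Claude} refuted the exponential time hypothesis.
Satisfying assignments of a 3-CNF formula with $N$ variables and clauses can now be counted in time $2^{\OO(N/\sqrt{\log N})}$.
Kozma~\cite{Kozma} reduced the counting version of PPM to \#3SAT and obtained the running time $2^{\OO(n\log\log n/\log^{1/4}n)}$.

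We study the running time as a function of $d$.
Exhaustive search tries $\binom nd$ sets.
The algorithm of~\cite{GR} makes $\binom{\lfloor n/2\rfloor}{\lfloor k/2\rfloor}$ guesses, which is about $n^{d/2}$ for fixed $d$.
None of the bounds above has the form $f(d)\,n^{\OO(1)}$.

\paragraph{Our results and techniques.}
We solve the counting version of PPM deterministically in time
\[
2^{\OO(d\log\log d/\sqrt{\log d})}\,n^{\OO(1)}
\]
for all $n$ and $k$ (Theorem~\ref{thm:main}).
The factor $\log\log d$ can be replaced by $\log(2n/d)$ when that is smaller, so the exponent is always $\OO(n/\sqrt{\log n})$.
That last bound follows quickly from the contraction theorem of~\cite{OpenAI}, which is the only nonelementary result we use.
The substance of the paper is removing $n$ from the exponent.

The contraction theorem suffices when the deleted entries are known to lie among $d\log^{\OO(1)}d$ candidates (Section~\ref{sec:few}).
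To get there, we show that wherever two occurrences disagree the text is periodic, except near a few points.
In a periodic region the deleted entries form clusters.
Large clusters are few and can be located by guessing.
A small cluster is either close to one of the exceptional points or can slide freely along the period (Section~\ref{sec:locate}).
We count the positions of the sliding clusters with weights, and we shorten very long periodic regions by working modulo small primes (Section~\ref{sec:faster}).

Several ingredients adapt known ideas.
Checking an occurrence through ranks, after guessing counts in blocks, is taken from Kozma~\cite{Kozma}.
Chains formed by two occurrences of one pattern were studied by Bevan, Homberger and Tenner~\cite{BHT}, and deriving periodicity from several alignments is standard in approximate string matching, see~\cite{CKW}.
We also use the iterative compression of Reed, Smith and Vetta~\cite{RSV} and greedy fingerprints in the style of Kleitman and Winston~\cite{KW}.

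In Section~\ref{sec:lower} we check that an exponent $o(d/\sqrt{\log d})$ would improve the bound for \#3SAT.
We do not know whether the remaining factor $\log\log d$ is necessary.

\section{Preliminaries}

Logarithms are binary.
We identify $\sigma$ with the point set $T=\{(x,\sigma(x))\}$ and $\pi$ with $P=\{(i,\pi(i))\}$.
An occurrence is a map $P\to T$ that preserves the strict order in both coordinates.
It is determined by the set $D\subseteq T$ of points outside its image.
We call $D$ a \emph{solution} and its points \emph{deleted}.
We consider the following problem.

\begin{center}
\begin{tabular}{|ll|}
\hline
\multicolumn{2}{|l|}{\textsc{Permutation Pattern Matching (PPM)}}\\
\textbf{Input:} & permutations $\sigma$ and $\pi$ of lengths $n$ and $k\le n$\\
\textbf{Output:} & the number of solutions.\\
\hline
\end{tabular}
\end{center}

Throughout, $d=n-k$ refers to the original input.
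Auxiliary instances have text length at most $n$ and length difference at most $d$.
We assume that $d$ exceeds a suitable constant, since otherwise exhaustive search takes polynomial time.
A procedure is \emph{fast} if it runs in time $2^{\OO(d\log\log d/\sqrt{\log d})}n^{\OO(1)}$.

\paragraph{Labels.}
A \emph{line} is one of $x=j+\frac12$ or $y=j+\frac12$ with $0\le j\le n$.
Each text point \emph{touches} the four lines around it.
Let $G$ be the graph on $T$ in which two points are adjacent if they touch a common line.
Its degrees are at most $4$.

A solution $D$ gives each line $e$ the \emph{label} $\lambda_D(e)$, the number of deleted points before $e$ (to its left, or below it).
For $p\notin D$, we write $\lambda_D(p)=(a,b)$ for the labels of the vertical and the horizontal lines at $p$.
The ranks of $p$ among the surviving points are then $p-(a,b)$.
This gives a local description of solutions.

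\begin{fact}\label{fact:local}
Solutions correspond bijectively to labelings of the lines by integers in $[0,d]$ in which the first line of each direction has label $0$, the last has label $|T|-|P|$, and every $p\in T$ is \emph{valid}. Here $p$ is valid if one of the following holds:
\begin{description}
\item[1)] the label increases by one across $p$ in both directions ($p$ is deleted);
\item[2)] both vertical lines at $p$ have a label $a$, both horizontal lines have a label $b$, and $p-(a,b)\in P$.
\end{description}
\end{fact}

\paragraph{Fences.}
An instance may have \emph{fences}, which are lines with prescribed labels that every solution must respect.
The four outer lines are always fences.
We discard an instance if its prescribed labels conflict or decrease along an axis.
Among parallel fences with equal labels only the two outermost matter, so we may assume that there are $\OO(d)$ fences.
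Two fences suffice to prescribe the image of a pattern point, or to say that a given text point is the $h$-th deleted point along an axis.

A \emph{strip} is the region between two consecutive parallel fences.
The \emph{width} of an instance is the largest difference between the labels of two such fences.
If the width is at most $g$, then a solution deletes at most $g$ points in each strip, and the labels that two solutions give to a line differ by at most $g$.

\paragraph{Reference solutions.}
A nonempty family of solutions is \emph{complete} if, whenever some solution maps a pattern point to a text point, a member of the family does so too.
All our families have size $n^{\OO(1)}$.

\begin{fact}\label{fact:complete}
If all members of a complete family give a line the same label, then so do all solutions.
\end{fact}

Indeed, a solution with another label maps some pattern point to the other side of the line, and then so does a member.

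\paragraph{Tensor contraction.}
A \emph{Boolean tensor network} is a bipartite multigraph in which every vertex has a table that accepts or rejects each assignment of bits to its incident edges.
Its \emph{value} is the number of assignments of bits to all edges that every vertex accepts.

\begin{theorem}[{\cite[Theorem D.1]{OpenAI}, see also~\cite{SS}}]\label{thm:contract}
Consider a Boolean tensor network with $\OO(N)$ vertices and edges and maximum degree at most $\lceil N^{9/10}\rceil$, given by explicit tables of total size $L$.
Its value can be computed deterministically in time $2^{\OO(N/\sqrt{\log N})}(N+L)^{\OO(1)}$.
\end{theorem}

\section{Counting Solutions Among Few Candidates}\label{sec:few}

We first treat the case in which all deleted points must come from a small set.

\begin{lemma}\label{lem:network}
Let $2\le\Lambda\le\log^{\OO(1)}d$.
Given an instance and sets $R\subseteq C\subseteq T$ with $|C|\le\Lambda d$, the solutions $D$ with $R\subseteq D\subseteq C$ can be counted in time $2^{\OO(d\log\Lambda/\sqrt{\log d})}n^{\OO(1)}$.

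Suppose that we are also given a modulus $M\le d^{\OO(1)}$, disjoint sets $C_i\subseteq C$, and integer weight functions $w_i$ on the subsets of $C_i$ that vanish on sets of more than $\sqrt d$ points.
Then the sum of $\prod_i w_i(D\cap C_i)$ over these solutions can be computed modulo $M$ within the same time.
\end{lemma}

\begin{proof}
Split the columns into $\OO(\Lambda d^{1/5})\le d^{1/4}$ intervals, called column blocks, each containing at most $d^{4/5}$ points of $C$.
Split the rows in the same way.
A \emph{cell} is the intersection of a column block and a row block.
We sum over the $2^{\OO(\sqrt d\log d)}$ choices of the number $d_i$ of deleted points in each cell $i$, with $\sum_i d_i=|T|-|P|$.
A choice fixes the number of survivors in every block, so it splits $P$ into corresponding blocks and cells.

The network has a vertex for each block.
If cell $i$ contains $c_i$ points of $C$, we join its two blocks by $\lceil\log\binom{c_i}{d_i}\rceil\le c_i$ edges, which carry the index of a $d_i$-subset of these points.
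Unused indices are rejected.
Thus the vertex of a block knows the deleted points in the block and the number of deleted points before it.
It checks the fences and the points of $R$ in its block.

For a survivor $p$, let $\xi(p)$ be the pattern point whose $x$-coordinate is the horizontal rank of $p$ among the survivors.
Define $\eta(p)$ likewise from the vertical rank.
The survivors form $\pi$ if and only if $\xi=\eta$.
The vertex of a column block knows $\xi$ on that block.
It checks that $\xi$ maps each of its survivors to the corresponding row block, and preserves the vertical order within each cell.
The vertex of a row block checks that $\eta$ maps each of its survivors to the corresponding column block.
All checks succeed if $\xi=\eta$.
Conversely, if they succeed, then the bijections $\xi$ and $\eta$ both map the survivors in each cell onto the corresponding cell of $P$ in vertical order, so they are equal.

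For the weights, merge the sets $C_i$ into $\OO(\Lambda d^{1/5})$ groups, each of which has at most $d^{4/5}$ points or consists of a single set.
Treat the groups as a second family of row blocks.
That is, we also fix the number of deleted points in the intersection of each group with each column block, and encode these points on edges between the two.
We skip choices that delete more than $d$ points in total, or more than $\sqrt d$ points in a group consisting of a single set.
A column vertex checks that its two descriptions of the deleted points agree.
A group vertex has $\lceil\log M\rceil$ further edges to a new vertex that always accepts.
It accepts if the number on these edges is smaller than the product of its weights, reduced modulo $M$.

The number of edges is at most $2\log\sum_{j\le d}\binom{|C|}{j}+\OO(\sqrt d)=\OO(d\log\Lambda)$, and all degrees are $\OO(d^{4/5})$.
Hence the tables can be listed in time $2^{\OO(d^{4/5})}n^{\OO(1)}$, and Theorem~\ref{thm:contract} applies with $N=\lceil d\log\Lambda\rceil$.
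\end{proof}

\section{Locating the Deleted Points}\label{sec:locate}

In this section $I$ is an instance of width at most $g$, where $1\le g\le d$, and we are given a complete family for $I$.
Let $I'$ be obtained from $I$ by adding fences, possibly none.
Unless stated otherwise, a solution is a solution of $I'$.

We begin by extracting periodicity from the family.
Given a set $H\subseteq T$ of \emph{hard} points, the \emph{depth} of $p$ is
\[
\min_{h\in H}\ \min\{|x(p)-x(h)|,\ |y(p)-y(h)|\}.
\]

\begin{lemma}\label{lem:shift}
In polynomial time we can find a member $D_0$ of the family, a set $H$ of $\OO(dg\log d)$ hard points, and an integer $\delta(e)\in[-g,g]$ for every line $e$, with the following properties.
The set $H$ contains $D_0$ and all points touching a fence of $I$ or $I'$, and:
\begin{description}
\item[1)] If $p\notin H$, then $\delta$ takes one value $\delta_x(p)$ on both vertical lines at $p$ and one value $\delta_y(p)$ on both horizontal lines.
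Either both values are zero and no solution deletes $p$, or both are nonzero.
In the second case we call $p$ \emph{moving}, and put $\delta(p)=(\delta_x(p),\delta_y(p))$.
\item[2)] If $p$ is moving and has depth greater than $g$, then $p\pm\delta(p)\in T$.
\item[3)] If $p$ is moving and has depth greater than $3g$, and $\|(a,b)-\lambda_{D_0}(p)\|_\infty\le g$, then $p-(a,b)\in P$ if and only if $p+\delta(p)-(a,b)\in P$.
\end{description}
\end{lemma}

\begin{proof}
For each axis and each $h$, consider the coordinate of the $h$-th deleted point along this axis.
This gives at most $2d$ statistics of a solution.
Each belongs to a strip of $I$ that does not depend on the solution.
When the family is ordered as $D_0,D_1,\ldots$, a \emph{record} of $D_j$, $j\ge1$, is a statistic that is strictly larger for $D_j$ than for all earlier members, or strictly smaller.
Among any $i\ge2$ members, one is the unique maximiser or minimiser of at most $\lfloor 4d/i\rfloor$ statistics.
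Put it last and order the others recursively.
The resulting order has $\OO(d\log d)$ records.
For every record of $D_j$, declare hard the at most $g$ points of $D_j$ in the strip of that statistic.
Add $D_0$ and the points touching fences.

Write $\lambda_j=\lambda_{D_j}$.
The \emph{index} of a line $e$ is the least $j$ with $\lambda_j(e)\ne\lambda_0(e)$, and we set $\delta(e)=\lambda_j(e)-\lambda_0(e)$.
If there is no such $j$, the index is $\infty$ and $\delta(e)=0$.
If $e$ has finite index $j$, then $D_j$ has a record in the strip of $e$: take $h=\lambda_0(e)+1$ if $\delta(e)>0$, and $h=\lambda_0(e)$ otherwise.
So all points of $D_j$ in that strip are hard.

Let $p\notin H$, and let $j$ be the least index of its four lines.
If $j=\infty$, then no solution deletes $p$, by Fact~\ref{fact:complete} and $p\notin D_0$.
Otherwise $p\notin D_0\cup D_j$.
The pattern points $p-\lambda_0(p)$ and $p-\lambda_j(p)$ differ in one coordinate, hence in both.
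So all four lines have index $j$, and 1) follows.

Let $p$ be moving, with lines of index $j$.
Let $q$ be an integer point with $\|q-p\|_\infty$ smaller than the depth of $p$.
By the previous paragraph, all text points in the columns and rows from $p$ to $q$ have lines of index $j$ and lie outside $D_0\cup D_j$.
For $i\in\{0,j\}$, the survivors of $D_i$ in the column and in the row of $q$ coincide exactly when their respective ranks form a pattern point.
That is,
\begin{equation}\label{eq:test}
q\in T\iff q-\lambda_i(p)\in P .
\end{equation}
Taking $q=p+\delta(p)$ with $i=j$, and $q=p-\delta(p)$ with $i=0$, proves 2).
For 3), let $q=p-(a,b)+\lambda_0(p)$.
By~\eqref{eq:test} we have to show that $q\in T$ if and only if $q+\delta(p)\in T$.
If either point is in $T$, then it has depth greater than $g$ and the same vector $\delta$ as $p$, so 2) applies to it.
\end{proof}

By 1), $\delta_x$ is constant on consecutive columns without hard points, and similarly for $\delta_y$.
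For moving $p$ and an integer $t$ such that $|t|g$ is smaller than the depth of $p$, we write $\tau^tp=p+t\delta(p)$.
By 2), this is a moving text point with the same vector $\delta$, in the same two strips, and its depth differs from that of $p$ by at most $|t|g$.
If $p$ and $q$ are adjacent, then so are $\tau^tp$ and $\tau^tq$ whenever both are defined.

Fix a solution $D$.
A moving point $p$ of depth greater than $3g$ is \emph{broken} if the four labels at $p$ are not the same as the corresponding four labels at $\tau p$.

\begin{lemma}\label{lem:broken}
Let $p$ be moving and of depth greater than $3g$.
Then $p$ is broken if and only if a deleted point has its $x$-coordinate between $x(p)$ and $x(\tau p)$, inclusive.
The same holds for $y$.
\end{lemma}

\begin{proof}
The vertical labels at $p$ and $\tau p$ agree exactly when there is no such deleted point.
In that case both points survive, with labels $(a,b)$ and $(a,b')$.
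By Lemma~\ref{lem:shift}, both $\tau p-(a,b)$ and $\tau p-(a,b')$ are in $P$.
Hence $b=b'$ and $p$ is not broken.
The argument for $y$ is symmetric.
\end{proof}

In particular, there are at most $(2g+1)d\le3gd$ broken points.

Now fix an integer $s\ge1$.
A point is \emph{shallow} if its depth is at most $8sg$, and \emph{deep} if it is moving and not shallow.
Every deleted point, and every neighbour of a deep point, is shallow or deep.
Deep deleted points are broken.
A deep point is a \emph{rim} point if it has a shallow neighbour or its depth is at most $8sg+g$.
Let $B_\rho(p)$ be the ball of radius $\rho$ around $p$ in the subgraph of $G$ induced by the deep points.
Define
\[
X_s=\{\text{shallow points}\}\ \cup\ \bigcup\{B_s(h): h\text{ is a rim point and }|B_s(h)|\le3s^2\}.
\]
There are $\OO(sg|H|)$ shallow and rim points, so $|X_s|=\OO(s^3g^2d\log d)$.
The set $X_s$ does not depend on $D$ and can be computed in polynomial time.

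A \emph{cluster} of $D$ is a component of the subgraph induced by the deep broken points.
It is \emph{free} if it contains no rim point.
Let $\Phi(D)=\sum_e\operatorname{sgn}(\delta(e))\,\lambda_D(e)$.

\begin{lemma}\label{lem:slide}
If $U$ is a free cluster of $D$, then there is a solution $D'$ with $\Phi(D')>\Phi(D)$ whose labels differ from those of $D$ only on lines between two points of $U$.
\end{lemma}

\begin{proof}
Give every line $e$ touching $U$ the old label of the line $e+\delta(e)$.
Each $p\in U$ receives the four labels of $\tau p$, so it is valid by Lemma~\ref{lem:shift}.
A neighbour of $U$ outside $U$ is deep and not broken, so the line it shares with $U$ keeps its label.
No fence touches $U$, and Fact~\ref{fact:local} gives a solution.
Labels are nondecreasing along each axis, so no term of $\Phi$ decreases.
Since the points of $U$ are broken, some term increases.
\end{proof}

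A \emph{slab} is a nonempty connected set $U$ of deep points in which every $p\in U$ is one of $|\delta_x(p)|+1$ points of $U$ in consecutive columns, and one of $|\delta_y(p)|+1$ points of $U$ in consecutive rows.
Let $[t_0,t_1]$ be the maximal integer interval containing $0$ such that $\tau^tU$ consists of deep points for all $t$ in it.
These translates are slabs, and their union is the \emph{band} of $U$.

\begin{lemma}\label{lem:slab}
Every free cluster is a slab.
For a slab $U$ with $|U|\le s$:
\begin{description}
\item[1)] all neighbours of $U$ lie in $\tau^{-1}U\cup U\cup\tau U$;
\item[2)] if $U$ contains a rim point, then $U\subseteq X_s$;
\item[3)] $\tau^{t_0}U$ and $\tau^{t_1}U$ are contained in $X_s$.
\end{description}
\end{lemma}

\begin{proof}
Let $p$ lie in a free cluster and let $\alpha=\delta_x(p)$.
Take the deleted point $z$ given by Lemma~\ref{lem:broken} for the $x$-coordinate.
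The $|\alpha|+1$ columns from $x(z)-\alpha$ to $x(z)$ include that of $p$.
Walk along them from $p$, in both directions.
Each next point is adjacent to the cluster, so it is deep and has $\delta_x=\alpha$.
It is broken because of $z$, so it belongs to the cluster.
Rows are treated in the same way.

If $J\subseteq U$ fills $|\alpha|+1$ consecutive columns with $\delta_x=\alpha$, then $\tau^{-1}J$ and $\tau J$ extend it on both sides.
Together with the same observation for rows, this proves 1).
The argument also applies to $\tau^tU$ for $|t|\le s$.
So for $h\in U$ we have $U\subseteq B_s(h)\subseteq\bigcup_{|t|\le s}\tau^tU$, and the last set has at most $3s^2$ points.
This proves 2).
Finally, $\tau^{t_1+1}U$ contains a shallow point, so $\tau^{t_1}U$ contains a point of depth at most $8sg+g$.
The same holds for $t_0$, and 3) follows from 2).
\end{proof}

A deep broken point $p$ is \emph{heavy} if its cluster has more than $s$ points or $|B_{2s}(p)|>3s^2$.
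A set $R$ of deep points is \emph{separated} if $q\notin B_{4s}(p)$ for all distinct $p,q\in R$.
Put $B(R)=\bigcup_{p\in R}B_{4s}(p)$.

\begin{lemma}\label{lem:heavy}
Every deleted point lies in $X_s$, or lies in a free cluster with at most $s$ points, or is heavy.
A separated set $R$ of heavy points satisfies $|R|\le8gd/s$ and $|B(R)|\le27sgd$.
In particular, no point is heavy if $s=9gd$.
\end{lemma}

\begin{proof}
Let $p\in D$ be deep and not heavy.
Its cluster has at most $s$ points.
If the cluster contains a rim point $h$, then $p\in B_s(h)\subseteq B_{2s}(p)$, and so $p\in X_s$.

For the rest we claim that if $p$ is deep and broken, $\rho\le4s$ and $q\in B_\rho(p)$, then $\tau^tq$ is broken for some $|t|\le\rho$.
All translates of deep points by at most $4s$ steps have depth greater than $3g$.
By induction on $\rho$, it suffices to consider a broken point $p'$ and a neighbour $q'$, say in the next column, and to show that one of $\tau^{-1}q',q',\tau q'$ is broken.
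The three ranges of columns that Lemma~\ref{lem:broken} assigns to these points cover the range of $p'$, which contains a deleted point.
This proves the claim.

Thus the balls of radius $\rho$ around all deep broken points together contain at most $(2\rho+1)\cdot3gd$ points.
For $\rho=4s$ we get the bound on $|B(R)|$.
The balls $B_{2s}(p)$ for $p\in R$ are disjoint, and their union has at most $15sgd$ points.
Each of them contains more than $s$ broken points or more than $3s^2$ points in total.
Hence $|R|\le3gd/s+5gd/s$.
\end{proof}

\section{Finding Reference Solutions}

The previous section assumed a complete family.
We construct one by adding the pattern points one at a time.
Let $g_0=\lceil\log^2d\rceil$.

\begin{lemma}\label{lem:compress}
Suppose that there is a fast procedure which, given an instance $I$ of width at most $2g$ and a complete family for it, decides whether $I$ with given additional fences has a solution.
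Then there is a fast procedure which, for an instance of width at most $g$, finds a complete family or reports that there is no solution.
\end{lemma}

\begin{proof}
A fence with label $c$ after text column $j$ corresponds to a line after pattern column $j-c$, and similarly for rows.
If these lines are out of order, there is no solution.
Otherwise they split $P$ into strips, and the fences say exactly that every pattern point is mapped to the corresponding two strips of $T$.

Let $c_i$ be the label of the right fence of the vertical strip of the $i$-th pattern point from the left.
Let $I_i$ consist of the first $i$ pattern points and the first $i+c_i$ text points, with the same assignment of points to strips.
An occurrence in the given instance, or in $I_{i+1}$, restricts to an occurrence in $I_i$.
The occurrences in the last instance $I_{|P|}$ are those in the given instance.
When an occurrence in the given instance is restricted to $I_i$, the newly deleted points lie among the last $g$ text points of $I_i$.
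So if there is a solution, every $I_i$ has a solution and width at most $2g$.
We report that there is none if either condition fails.

For $I_1$ we list all solutions.
Suppose that we have a complete family for $I_i$.
For every pattern point $u$ and text point $v$ of $I_{i+1}$, we look for an occurrence with $u\mapsto v$.
Try all images for the new pattern point and for its left, lower and upper neighbours that respect the order and the strips.
It remains to find an occurrence in $I_i$ with at most four prescribed images.
These are expressed by fences, so the assumed procedure decides whether one exists.
Prescribing the other images one at a time constructs it.
In total we make polynomially many calls.
\end{proof}

\begin{fact}\label{fact:narrow}
Given an instance and $C_0\subseteq T$ with $|C_0|\le d^{\OO(1)}$, we can list $2^{\OO(d/\log d)}$ ways of adding fences, each giving width at most $g_0$.
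The resulting instances have disjoint sets of solutions, and these include all solutions contained in $C_0$.
\end{fact}

Indeed, for both axes and every multiple $h$ of $g_0$, we choose the $h$-th deleted point from $C_0$.

\begin{lemma}\label{lem:reference}
There is a fast procedure which, for any instance, finds a complete family or reports that there is no solution.
\end{lemma}

\begin{proof}
Let $I$, $I'$ and $g$ be as in Section~\ref{sec:locate}.
If $I'$ has a solution, take one, $D$, that maximises $\Phi$.
By Lemma~\ref{lem:slide}, it has no free cluster for any $s$.
So Lemma~\ref{lem:heavy} gives $D\subseteq X_{9gd}$, a set of size $d^{\OO(1)}$.

First let $g=2g_0$, and take $s=\lceil\log^4d\rceil$.
If $R$ is a maximal separated set of heavy points of $D$, then $D\subseteq X_s\cup B(R)$.
We try all sets $R\subseteq X_{9gd}$ of deep points that satisfy the two bounds of Lemma~\ref{lem:heavy}.
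There are $2^{\OO(d/\log d)}$ of them.
For each, $X_s\cup B(R)$ has $d\log^{\OO(1)}d$ points, and Lemma~\ref{lem:network} tests whether it contains a solution.
This decides $I'$.
By Lemma~\ref{lem:compress}, the statement holds for instances of width at most $g_0$.

Now let $g=d$, which bounds the width of every instance.
We decide $I'$ by applying Fact~\ref{fact:narrow} with $C_0=X_{9gd}$ and solving the resulting instances by the first case.
A second application of Lemma~\ref{lem:compress} finishes the proof.
\end{proof}

Call a text point \emph{deletable} if some solution deletes it.
By adding fences and using Lemma~\ref{lem:reference}, we obtain a fast procedure that finds all deletable points, and a solution deleting each of them.

\section{Faster Algorithm}\label{sec:faster}

For counting we can no longer ignore the free clusters.
We first account for them by weights when there are few deletable points, and then reduce to that case.

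\begin{lemma}\label{lem:count}
If an instance has $d^{\OO(1)}$ deletable points and $M\le d^{\OO(1)}$, then its solutions can be counted modulo $M$ by a fast procedure.
\end{lemma}

\begin{proof}
Let $C_0$ be the set of deletable points.
By Fact~\ref{fact:narrow} we may assume that the width is at most $g=g_0$.
Find a complete family, and apply Section~\ref{sec:locate} with $I'=I$ and $s=\lceil\log^4d\rceil$.

A \emph{piece} is a component of $G-X_s$ that meets a slab with at most $s$ points.
We find the pieces by listing the $2^{\OO(s)}n$ connected sets of at most $s$ points.
Let the piece $Z$ meet such a slab $U$.
By Lemma~\ref{lem:slab}, $Z$ lies in the band of $U$, contains no rim point, and its balls of radius $\rho$ have at most $(2\rho+1)s$ points.
The band meets at most $s$ vertical strips.
So every solution has at most $sg$ deleted points and at most $3sg^2$ broken points in $Z$.

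\emph{Weights.}
Consider subsets of $Z\cap C_0$ with at most $sg$ points.
Call two such sets $A,A'$ equivalent if $Z\setminus A$ and $Z\setminus A'$ form the same pattern, and $A,A'$ have equally many points in every maximal run of consecutive columns of $Z$ and in every maximal run of consecutive rows of $Z$.
The isomorphism $Z\setminus A\to Z\setminus A'$ then keeps every point in its two runs, so it extends by the identity outside $Z$.
Hence replacing $A=D\cap Z$ by $A'$ turns a solution $D$ into a solution.
Conversely, if the labels of two solutions differ only on lines between points of $Z$, then their intersections with $Z$ are equivalent, since their survivors in $Z$ are the images of the same pattern points.

The function $\Phi$ is a sum of contributions of the deleted points.
In each class choose a \emph{representative} with the largest total contribution.
Let $w_Z(A)$ be the size of the class if $A$ is its representative, and let $w_Z$ vanish on all other subsets of $Z$.
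Exhaustive search computes these weights in time $2^{\log^{\OO(1)}d}n^{\OO(1)}$.
Replacements in different pieces are independent, so the number of solutions equals
\begin{equation}\label{eq:weights}
\sum_{D}\ \prod_{Z}w_Z(D\cap Z),
\end{equation}
where $D$ ranges over the solutions and $Z$ over the pieces.

\emph{Candidates inside the pieces.}
Let $D$ contribute to~\eqref{eq:weights}.
A cluster contained in $Z$ would be free, and Lemma~\ref{lem:slide} would contradict the choice of the representative.
So every point of $D\cap Z$ is joined to a neighbour of $X_s$ by a path of broken points in $Z$.
Consequently $D\cap Z\subseteq Z^*$, where $Z^*$ consists of the points at distance at most $3sg^2$ in $G[Z]$ from a neighbour of $X_s$.
The set $Y=X_s\cup\bigcup_ZZ^*$ has $\OO(|X_s|s^2g^2)=d\log^{\OO(1)}d$ points.

\emph{Candidates outside the pieces.}
Let $W$ be the set of deep points of $C_0$ that are neither in $X_s$ nor in a piece.
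By Lemmas~\ref{lem:slab} and~\ref{lem:heavy}, all points of $D\cap W$ are heavy.
Scan them from left to right, and select each one that is not in $B_{4s}(p)$ for a previously selected $p$.
The selected set is separated, so it satisfies the bounds of Lemma~\ref{lem:heavy}.
For a separated $R\subseteq W$, let
\[
W_R=\{q\in W: q\in B_{4s}(p)\text{ for some }p\in R\text{ with }x(p)\le x(q)\}.
\]
By induction along the scan, the selected set equals $R$ if and only if $R\subseteq D\cap W\subseteq W_R$.

We split~\eqref{eq:weights} according to the selected set, trying all $2^{\OO(d/\log d)}$ separated sets $R\subseteq W$ that satisfy the bounds.
The part belonging to $R$ is the weighted sum over the solutions with $R\subseteq D\subseteq Y\cup W_R$.
Since $|Y\cup W_R|\le d\log^{\OO(1)}d$ and $sg\le\sqrt d$, Lemma~\ref{lem:network} computes it, with the sets $Z^*$ carrying the weights.
\end{proof}

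\begin{lemma}\label{lem:shorten}
Let $M>d$ be a prime.
There is a fast procedure which, given an instance with only the outer fences, returns an instance with the same length difference, the same number of solutions modulo $M$, and at most $M\,d^{\OO(1)}$ deletable points.
\end{lemma}

\begin{proof}
If there is no solution, we are done.
Otherwise apply Section~\ref{sec:locate} with $I'=I$, $g=d$ and $s=9d^2$.
Put $m=M+4d$ and $\ell=sm$.
We show how to shorten the text whenever it has more than $\ell|X_s|=M\,d^{\OO(1)}$ deletable points.
Repeating this at most $n$ times, each time with a new complete family, proves the lemma.

\emph{Finding a stack.}
For every deletable $q\notin X_s$, find a solution deleting $q$.
By Lemmas~\ref{lem:slab} and~\ref{lem:heavy}, its cluster containing $q$ is a slab $U$ with at most $s$ points, and $\tau^{t_1}q\in X_s$.
If $t_1<\ell$ for all such $q$, there are at most $\ell|X_s|$ deletable points.
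So we find a slab $U$ with $|U|\le s$ such that $U,\tau U,\ldots,\tau^\ell U$ are deep.

Let $U_t=U\cup\cdots\cup\tau^tU$ and $F_t=U_t\setminus U_{t-1}$ for $1\le t\le\ell$.
We have $F_{t+1}\subseteq\tau F_t$.
Also $F_t\ne\emptyset$: among the points of $U$ with a given vector $\delta$, the one furthest in the direction $\delta$ has its $t$-th translate in $F_t$.
So the sizes $|F_t|$ are nonincreasing and lie in $[1,s]$, and $m$ consecutive ones are equal.
This gives $F=F_t$ such that the \emph{layers} $F,\tau F,\ldots,\tau^{m-1}F$ are the disjoint sets $F_t,\ldots,F_{t+m-1}$.
Call their union the \emph{stack}.

A maximal run of consecutive columns of $U_{t-1}$ has one value $\delta_x=\alpha$ and more than $|\alpha|$ points.
Applying $\tau$ adds the \emph{block} of $|\alpha|$ columns that follow the run in the direction of $\alpha$.
This block does not meet the next run.
Otherwise that run would have the same $\alpha$, and the first point $q$ of the block would satisfy $q\in F_t$ and $\tau q\in U_{t-1}$, contrary to $\tau F_t=F_{t+1}$.
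Overlapping blocks would have the same $\alpha$ and follow the same run, so the blocks partition $F$.
The $m$ translates of each block fill consecutive columns.
The same holds for rows.

\emph{A transfer matrix.}
Traverse every block, of columns or of rows, in the direction given by $\delta$.
For vectors of labels $\mathbf a,\mathbf b$, let $A(\mathbf a,\mathbf b)$ be the number of labelings of the lines touching one layer that make its points valid, have $\mathbf a$ on the lines where the blocks are entered, and have $\mathbf b$ on the lines where they are left.
By Lemma~\ref{lem:shift}, this matrix is the same for all layers.
By Fact~\ref{fact:local}, the number of solutions is
\begin{equation}\label{eq:transfer}
\sum_{\mathbf a,\mathbf b}Q(\mathbf a,\mathbf b)\,A^m(\mathbf a,\mathbf b),
\end{equation}
where $Q$ counts the compatible labelings outside the stack.

We have $A(\mathbf a,\mathbf a)\in\{0,1\}$, since equal labels leave no room for a deletion.
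A step from $\mathbf a$ to $\mathbf b\ne\mathbf a$ deletes a point, so each term that contributes to~\eqref{eq:transfer} has $j\le d$ such steps.
Fix these steps, and suppose that $c\le j+1$ of the visited vectors have diagonal entry $1$.
For $m>d$, the number of ways to insert the other $m-j$ steps is $\binom{m-j+c-1}{c-1}$ if $c\ge1$, and $0$ if $c=0$.
As $c-1\le d<M$, its residue depends only on $m$ modulo $M$.
So replacing $m$ by $4d$ does not change~\eqref{eq:transfer} modulo $M$.

\emph{Removing layers.}
Number the layers from $0$.
Remove $M$ consecutive layers from $T$, and remove from $P$ the points that $D_0$ matches to them.
This is possible because $D_0$ avoids the stack.
Among the translates of one block, points are ordered by their layers and then by their positions in the block.
Hence the resulting instance does not depend on which $M$ consecutive layers we remove.
It has a stack of $4d$ layers.
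It remains to show that the validity rules are unchanged, so that its number of solutions is~\eqref{eq:transfer} with $m$ replaced by $4d$.

The rule at a point $q$ depends only on which points of the box $q-[0,d]^2$ are in $P$.
If all removed text points are more than $d$ columns and more than $d$ rows away from $q$, then the removal translates $q$ and this part of $P$ by the same vector, so the rule at $q$ is preserved.
For a point outside the stack, we ensure this by starting the removal at layer $d$.
For a point in layer $j$ of the new stack, we start at layer $3d$ if $j<2d$, and at layer $d$ otherwise.
In the last case the point comes from the old layer $j+M$, which has the same rules as every other layer.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d=n-k\ge4$ and $\mu=\min\{\log\log d,\ \log(2n/d)\}$.
The counting version of PPM, and hence also the detection version, can be solved deterministically in time
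\[
2^{\OO(d\mu/\sqrt{\log d})}\,n^{\OO(1)}.
\]
\end{theorem}

\begin{proof}
If $2n/d\le\log d$, apply Lemma~\ref{lem:network} with $R=\emptyset$, $C=T$ and $\Lambda=2n/d$.
Otherwise we need a fast procedure.
There are fewer than $n^d$ solutions.
By Chebyshev's estimates and the Chinese remainder theorem, it suffices to count them modulo the primes $M$ with $d<M\le\OO(d\log n)$.
For each such $M$, Lemma~\ref{lem:shorten} gives an instance with $(d\log n)^{\OO(1)}$ deletable points.
If $\log n\le d^2$, we apply Lemma~\ref{lem:count} to it.
If $\log n>d^2$, we try all $d$-subsets of the deletable points.
Their number is $(\log n)^{\OO(\sqrt{\log n})}\le n^{\OO(1)}$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Our lower bound is relative to \#3SAT.
It uses a reduction in the style of Bose, Buss and Lubiw~\cite{BBL}, which we spell out to confirm that it has linear size and preserves the number of solutions.

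\begin{lemma}
If the counting version of PPM can be solved in time $2^{o(d/\sqrt{\log d})}n^{\OO(1)}$, then \#3SAT on formulas with $N$ variables and clauses in total can be solved in time $2^{o(N/\sqrt{\log N})}$.
\end{lemma}

\begin{proof}
The text has an increasing \emph{anchor}, occupying consecutive rows and columns, that is longer than the rest of the text.
To its upper left is an increasing sequence of blocks: a single guard point, followed by one block for each variable.
This block has an increasing pair of points for each truth value, and the pairs are arranged decreasingly.
Each pair encloses a window of rows.
To the lower right of the anchor is another increasing sequence of blocks: a guard point, followed by one block for each clause.
This block has an increasing pair for each assignment to the variables of the clause that satisfies it, again arranged decreasingly.
Each of these pairs encloses a window of columns.

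For each clause, each such assignment and each variable of the clause, put a point in the intersection of the column window of the assignment and the row window of the value it gives to the variable.
Order the points in a column window by their variables, and those in a row window by their clauses, breaking ties arbitrarily.
The pattern is built in the same way, with an anchor of the same length, one pair in each block other than the guards, and one point for each variable of each clause.
Both permutations have length $\OO(N)$.

Every occurrence maps some point of the pattern anchor into the text anchor.
So the two increasing sequences beside the pattern anchor are mapped into the corresponding sequences of blocks.
Their lengths force them to use both guards and exactly one pair of every other block.
The guards then force the whole anchor onto the anchor.
Each remaining pattern point must go to the intersection of two chosen windows.
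This intersection contains one point if the chosen assignment of the clause agrees with the chosen value of the variable, and none otherwise.
Conversely, consistent choices give an occurrence.
Thus occurrences correspond bijectively to satisfying assignments, and $d\le n=\OO(N)$.
\end{proof}

\end{document}
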